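\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\cal M}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\title{Spin as an Angle: an Exact Local Monte Carlo Algorithm for Polarised Nucleon-Nucleon Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent
{\LARGE ALGORITHM SUMMARY}

\vskip 0.5cm
\begin{trivlist}
\item[\it Keywords:] polarised beams, parton showers, spin correlations, transversity
\item[\it Nature of physical problem:]
Generation of unweighted events for beams polarised in any direction, with the spin correlations among all branchings of the initial and final state showers.
\item[\it Method of solution:]
Each timelike parton carries one classical angle. Its branching reads that angle and writes one for each daughter. The incoming partons share one four-component vector, which for unpolarised or moderately transversely polarised beams can also be replaced by angles. The events are proved to have the full Collins--Knowles distribution at every multiplicity. No finite set of labels can achieve this.
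\item[\it Storage and running time:]
One real number per timelike parton and a fixed mean cost per timelike branching, in any ordering. No tree of spin matrices is kept.
\item[\it Restrictions on the complexity of the problem:]
Massless partons, leading-order branching amplitudes in the collinear and leading-colour soft limits, one hard interaction per event.
\item[\it Status:]
All results are analytic. The algorithm has not been coded or timed.
\end{trivlist}
\pagebreak

\noindent
{\LARGE LONG WRITE-UP}

\section{Introduction}
Spin asymmetries in nucleon collisions are small, and many are read off from azimuthal distributions. A generator must therefore carry the beam spin through the QCD radiation and get the angles of that radiation right. The program {\sc Sphinx} of G\"ullenstern, G\'ornicki, Mankiewicz and Sch\"afer \cite{sphinx} solved the first problem for longitudinal beams by making helicity part of the flavour. A parton then holds a classical label and branches according to that label alone. The price is the loss of all interference between helicities, and with it of transverse spin and of the correlations between branching planes. {\sc Sphinx} also drops spin after the hard scattering. The later {\sc Sphinx TT} \cite{tt} evolves transversity but draws the azimuths uniformly.

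The standard cure, due to Collins and Knowles \cite{collins,knowles}, gives up classical labels. Sibling partons are entangled, so spin matrices are passed from one branch to another. The cost is linear when the tree can be traversed in a prescribed order. In the version for dipole showers \cite{rw,panscales,panpp}, each new branching needs a pass between its leaf and the root of a stored tree. Soft gluons were added in \cite{soft}. Nagy and Soper \cite{ns} compute spin weights from decay matrices after the shower has finished. H\"oche, Hoppe and Reichelt \cite{hhr} give a linear-time algorithm based on the currents which create and absorb a gluon, and demonstrate agreement with fixed-order calculations. For polarised hadrons, the Collins--Knowles method has recently been implemented in {\sc Herwig} for deep-inelastic scattering \cite{herwig}. That study treats longitudinal beams and leaves transverse ones to a later extension.

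We show that the flavour idea of {\sc Sphinx} can be kept with no loss of correlations, if the two helicities are replaced by a circle of labels. The following parts of a generator are affected:
\begin{enumerate}
\item Final state showering. An explicit local rule reproduces all Collins--Knowles correlations exactly. It also carries transverse quark spin down to the fragmentation scale.
\item Initial state showering. Both beams may be polarised in any direction. Emitted partons receive their labels at once and can shower before the backward evolution has ended.
\item Parton distributions. For unpolarised beams, and for transverse polarisations up to at least $50\%$, the angle is literally an extra flavour of the incoming partons, with a distribution known in closed form.
\end{enumerate}
We also prove that finitely many flavours never suffice.

There is no conflict with Bell's theorem. The label is not the spin state of the parton. It is the outcome of a fixed, rotation-covariant measurement \cite{holevo}, drawn in advance. It has long been known that collider distributions have local hidden-variable models, in which the hidden variable is the list of final directions \cite{adl}. For a shower that list would be the whole event. What is new here is that one angle is enough and that its update through a branching can be sampled directly. The proof is an intertwining argument of the kind used by Rogers and Pitman \cite{rp}. The spacelike rates follow Sj\"ostrand's backward evolution \cite{backward} and its spin-dependent forms \cite{knowles,herwig}.

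\section{From {\sc Sphinx} to angle labels: modifications\label{main}}
We first define the distribution to be generated. The word ``exact'' always refers to this distribution, which contains the usual approximations of a parton shower.

\subsection{Branching amplitudes}
A parton has helicity $hs$, with $h=\pm1$, $s=\frac12$ for quarks and antiquarks, and $s=1$ for gluons. Consider a collinear branching $a\to bc$ with momentum fractions $z$ and $\bar z=1-z$ and azimuth $\phi$. Its amplitude is the map $V:\mathbb C^2\to\mathbb C^2\otimes\mathbb C^2$,
\begin{equation}\label{V}
\bra{h_1h_2}V(z,\phi)\ket{h_0}
=e^{i(s_ah_0-s_bh_1-s_ch_2)\phi}\,A_{h_0h_1,\,h_0h_2}(z),
\end{equation}
with the real numbers $A$ of Table \ref{amps}. These are the amplitudes of \cite[Table 1 and Eq.~(5)]{panscales}, with colour factors included and with the sign of the negative-helicity gluon state and the sense of $\phi$ reversed. The same amplitudes apply when $b$ is spacelike \cite{panpp}.

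\begin{table}[ht]
\caption{Branching amplitudes. In every channel $A_{--}=0$.\label{amps}}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$a\to bc$ & $N^2$ & $A_{++}/N$ & $A_{+-}/N$ & $A_{-+}/N$\\
\hline\hline
$q\to qg$ & $C_F/\bar z$ & $1$ & $z$ & $0$\\
$q\to gq$ & $C_F/z$ & $1$ & $0$ & $\bar z$\\
$g\to q\bar q,\ \bar qq$ & $T_R$ & $0$ & $z$ & $-\bar z$\\
$g\to gg$ & $C_A/(z\bar z)$ & $1$ & $z^2$ & $\bar z^2$\\
\hline
\end{tabular}
\end{center}
\end{table}

The unpolarised splitting function is $P=\sum A_{h_1h_2}^2$. With $\hat V=V/\sqrt P$, the azimuthal average of $\hat V^\dagger\hat V$ is the unit matrix. In every channel
\begin{equation}\label{two}
\Big(\sum|A_{h_1h_2}|\Big)^2\le 2P .
\end{equation}
For two non-zero entries this is the Cauchy--Schwarz inequality. For $g\to gg$ it is the identity $(1+z^2+\bar z^2)^2=2(1+z^4+\bar z^4)$.

\subsection{The labels}
For an angle $\theta$, taken modulo $\pi$, put
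\begin{equation}
\ket\theta=\frac{e^{-i\theta}\ket++e^{i\theta}\ket-}{\sqrt2},\qquad
\Pi_\theta=\ket\theta\bra\theta,\qquad
\dd\mu(\theta)=\frac{2\,\dd\theta}{\pi}.
\end{equation}
For a gluon, $\ket\theta$ is linear polarisation at azimuth $\theta$. For a quark it is transverse spin at azimuth $2\theta$. A rotation by $\phi$ about the parton's direction sends $\theta$ to $\theta+s\phi$. Since $\Pi_\theta=\frac12(1+\sigma_1\cos2\theta+\sigma_2\sin2\theta)$,
\begin{equation}\label{complete}
\int_0^\pi\dd\mu(\theta)\,\Pi_\theta=1 .
\end{equation}

\subsection{The distribution of events}
Let a nucleon have longitudinal polarisation $S_L$ and transverse polarisation $S_T\ge0$ at azimuth $\phi_S$. Its unpolarised, helicity and transversity distributions form the matrix
\begin{equation}
F_a=\tfrac12\left[f_a+S_L\,\Delta f_a\,\sigma_3
+S_T\,\delta f_a\,(\sigma_1\cos\phi_S+\sigma_2\sin\phi_S)\right],
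\end{equation}
where $\delta f_g=0$. With $t=\ln Q^2$, $\bar\alpha=\alpha_s/2\pi$ and a resolution cut $z_M<1$, it evolves according to
\begin{equation}\label{evol}
\partial_tF_b(x,t)=-\Gamma_b(t)F_b(x,t)
+\sum_{a,c}\int_x^{z_M}\frac{\dd z}{z}\,\bar\alpha\int\frac{\dd\phi}{2\pi}
\Tr_c\!\left[VF_a(x/z,t)V^\dagger\right].
\end{equation}
The integral is zero for $x\ge z_M$. The virtual term $\Gamma_b=\sum_{a',c}\int_0^{z_M}\dd z\,z\,\bar\alpha P_{b\to a'c}$ does not depend on spin.

The azimuthal average separates (\ref{evol}) into three equations. Their kernels are $P$, $\Delta P=\sum h_1A_{h_1h_2}^2$ and $\delta P$, where $\delta P=2A_{++}A_{+-}$ if $s_a=s_b$ and $\delta P=0$ otherwise. These are the leading-order kernels of \cite{ap,am}. We assume that $F$ is continuous, solves (\ref{evol}) and is non-negative at the cut-off scale $t_0$. As in any backward evolution, distributions which solve a different equation would produce a mismatch.

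Let $\Phi$ denote a hard configuration at scale $T$: its flavours, momenta and all indices which are summed incoherently, such as colour. Let $\M$ be its amplitude, a map from the spins of the two incoming partons to those of the $m$ outgoing ones. Flux factors are included in $\dd\Phi$.

A spacelike history on side $i$ is a chain of branchings between $t_0$ and $T$. Let $W_i$ be the ordered product of its amplitudes $V$, and let
\[
\omega_i=\exp\Big(-\int_{t_0}^T\Gamma_{a(t)}(t)\,\dd t\Big)
\prod_k\bar\alpha\,\dd t_k\,\frac{\dd z_k}{z_k}\,\frac{\dd\phi_k}{2\pi},
\]
where $a(t)$ is the spacelike flavour. The unnormalised density matrix of all timelike partons is then
\begin{equation}\label{R0}
R_0=\dd\Phi\;\omega_1\omega_2\;
\M(W_1\otimes W_2)\left[F^{(1)}(t_0)\otimes F^{(2)}(t_0)\right]
(W_1\otimes W_2)^\dagger\M^\dagger ,
\end{equation}
with $F^{(i)}(t_0)$ evaluated for the shower initiators.

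Iterating (\ref{evol}) writes $F(x,T)$ as a sum over histories. This sum has at most $\ln x/\ln z_M$ branchings per side, and its terms are non-negative. Hence $F\ge0$ at all scales, as is well known \cite{positivity}, and the sum of $\Tr R_0$ over histories is
\begin{equation}\label{sigma}
\dd\sigma=\Tr\left[\M\,F^{(1)}(T)\otimes F^{(2)}(T)\,\M^\dagger\right]\dd\Phi .
\end{equation}

The timelike shower starts from $R=R_0$ and makes a finite number of steps. Each step is chosen by a {\em rule} which may depend in any way on the flavours and momenta generated so far, but not on spins. The rule contains the ordering variable, the Sudakov factors, the recoil scheme and the decision to stop. The matrix $R$ is multiplied by the probability of the choice and is then changed in one of four ways.
\begin{itemize}
\item[(a)] {\em Collinear branching.} The rule selects the parton, the channel, the scale and $z$. Then $R\to\hat VR\hat V^\dagger\,\dd\phi/2\pi$.
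\item[(b)] {\em Soft gluon.} The rule selects its momentum $k$ and a dipole $ij$. Then $R\to R\otimes\Pi_\gamma$, where $\gamma$ is the direction of linear polarisation defined by the current $p_i/(p_i\cdot k)-p_j/(p_j\cdot k)$.
\item[(c)] {\em Change of axes.} The spin of a parton is rotated about its direction by an angle $\chi$ fixed by the momenta, for example after a recoil.
\item[(d)] {\em Analyser.} The rule selects a parton and numbers $0\le\kappa\le1$ and $\delta$. The parton is removed and an azimuth is recorded:
\[
R\to\Tr_{\rm parton}\left[R\,(1-\kappa+2\kappa\,\Pi_{s\phi+\delta})\right]\dd\phi/2\pi .
\]
This is the form of a Collins \cite{collinsfrag} or dihadron asymmetry in independent fragmentation.
\end{itemize}
For $z\to1$, gluon emission in step (a) becomes step (b) with $\gamma=\phi$. The rule may pass from one to the other as it likes. It may not veto a step (a) on the basis of that step's own azimuth.

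The probability of a history is $\Tr R/\sigma$. This is the squared product of amplitudes, summed coherently over all intermediate helicities and multiplied by the Sudakov factors. It is the distribution which the Collins--Knowles method is designed to produce.

\subsection{Results}
The routines named below are specified in Section \ref{subroutines}.

\begin{theorem}\label{exact}
For any beam polarisations, any hard amplitude and any rule, the routines {\tt HARD}, {\tt SPACE} and {\tt TIME} generate events of unit weight with the following property. After the spacelike shower, and after every timelike step, the history and the labels of the $n$ timelike partons then present have the joint law
\begin{equation}\label{inv}
\frac1\sigma\Tr\left[R\;\Pi_{\theta_1}\otimes\cdots\otimes\Pi_{\theta_n}\right]
\dd\mu(\theta_1)\cdots\dd\mu(\theta_n).
\end{equation}
In particular, the history has the law $\Tr R/\sigma$.

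A collinear timelike branching reads one label, writes two, and takes two trials on average. A spacelike trial takes a fixed number of operations. If no parton has a degree of polarisation above $p<1$ at $t_0$, the spacelike trial rate can be chosen as $2(1+p)/(1-p)$ times the unpolarised branching rate.
\end{theorem}

\begin{theorem}\label{local}
Suppose that, for both beams, $S_L=0$ and $2S_T|\delta f_a|\le f_a$ at $t_0$. Then {\tt HARD} and {\tt SPACE} can be replaced by {\tt LOCAL}, and (\ref{inv}) still holds. In {\tt LOCAL} the two spacelike showers are independent given the hard event and its labels. They are ordinary backward evolutions of the flavours $(a,\theta)$, with the distributions
\begin{equation}\label{fhat}
\hat f_a(x,\theta,t)=f_a(x,t)+2S_T\,\delta f_a(x,t)\cos(2\theta-\phi_S).
\end{equation}
\end{theorem}
Since $|\delta f|\le f$, the inequality in this hypothesis always holds for $S_T\le\frac12$.

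Call an algorithm a {\em flavour scheme} if, given the hard momenta and the labels, the outgoing partons branch independently, each according to its own label. The labels may be correlated in any way. When the rule treats the jets independently, our algorithm is a flavour scheme.

\begin{theorem}\label{finite}
Let a scalar decay into two gluons. Let the rule treat them independently and give a first branching $g\to q\bar q$ positive density near $z=\frac12$. Then no flavour scheme with finitely many labels per gluon generates the law $\Tr R/\sigma$.
\end{theorem}

Theorems \ref{exact} and \ref{local} are proved along with the routines. Theorem \ref{finite} is proved in the first example of Section \ref{example}.

\section{Variables and Subroutines\label{subroutines}}
The spin information consists of an angle $\theta$ for each timelike parton and a vector $\psi\in\mathbb C^2\otimes\mathbb C^2$ for the two spacelike partons. The label of a parton is discarded when it branches. The matrix $R$ occurs only in the proofs.

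\paragraph{\tt SUBROUTINE TIME}\hfill\break
{\bf Purpose:} to perform the timelike step selected by the rule.\hfill\break
{\bf Method:} For a collinear branching define
\begin{equation}\label{w}
w(\beta_1,\beta_2)=\sum_{h_1,h_2}A_{h_1h_2}(z)\,e^{i(h_1\beta_1+h_2\beta_2)} .
\end{equation}
Given the parent's label $\theta_0$, proceed as follows.
\begin{enumerate}
\item Draw $\beta_1,\beta_2$ uniformly in $[0,\pi)$ and accept them with probability $|w|^2/2P$. Repeat until a pair is accepted.
\item Choose $\phi\in[0,2\pi)$ with equal probability among the solutions of
\begin{equation}\label{solve}
s_a\phi=\theta_0-\arg w\pmod\pi .
\end{equation}
There is one solution for a quark and there are two for a gluon.
\item Give the daughters the labels $\theta_1=\beta_1+s_b\phi$ and $\theta_2=\beta_2+s_c\phi$.
\end{enumerate}
For a soft gluon, draw its label with density $\frac2\pi\cos^2(\theta-\gamma)$ and leave all other labels alone. For a change of axes, add $s\chi$ to the label. For an analyser, with probability $\kappa$ choose $\phi$ uniformly among the solutions of $s\phi+\delta=\theta$ modulo $\pi$, and otherwise choose it uniformly in $[0,2\pi)$.\hfill\break
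{\bf Remarks:} By (\ref{two}), $|w|^2/2P\le1$. The four exponentials in (\ref{w}) are orthogonal on $[0,\pi)^2$, so $|w|^2$ has mean $P$. The mean acceptance is therefore exactly $\frac12$, and accepted pairs have density $|w|^2/(\pi^2P)$.

\begin{lemma}\label{key}
Let $\E[\,\cdot\,|\theta_0]$ denote the average over steps 1--3. For every bounded measurable function $g(\phi,\theta_1,\theta_2)$,
\begin{equation}\label{inter}
\int\frac{\dd\phi}{2\pi}\,\dd\mu(\theta_1)\,\dd\mu(\theta_2)\;g\;
\hat V^\dagger(\Pi_{\theta_1}\otimes\Pi_{\theta_2})\hat V
=\int\dd\mu(\theta_0)\;\Pi_{\theta_0}\,\E[g|\theta_0].
\end{equation}
\end{lemma}
\begin{proof}
Put $\beta_1=\theta_1-s_b\phi$ and $\beta_2=\theta_2-s_c\phi$. From (\ref{V}),
\[
\bra{h_0}V^\dagger\ket{\theta_1\theta_2}
=\tfrac12\,e^{-is_ah_0\phi}\sum_{h_1,h_2}A_{h_0h_1,\,h_0h_2}\,e^{-i(h_1\beta_1+h_2\beta_2)} .
\]
Because $A$ is real, the sum equals $w^*$ for $h_0=+$. Reversing the signs of $h_1$ and $h_2$ shows that it equals $w$ for $h_0=-$. Hence
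\begin{equation}\label{pull}
V^\dagger\ket{\theta_1\theta_2}=\frac{|w|}{\sqrt2}\,\ket{s_a\phi+\arg w}.
\end{equation}
Thus a pair of labels is pulled back to a single label. At fixed $\phi$ we change variables to $\beta_1,\beta_2$. The left side of (\ref{inter}) becomes
\[
\int\frac{|w|^2\,\dd\beta_1\dd\beta_2}{\pi^2P}\;
2\int\frac{\dd\phi}{2\pi}\;
g(\phi,\beta_1+s_b\phi,\beta_2+s_c\phi)\;\Pi_{s_a\phi+\arg w}.
\]
The outer measure is that of step 1. At fixed $\beta_1,\beta_2$, a uniform $\phi$ makes $\theta_0=s_a\phi+\arg w$ uniform modulo $\pi$. Given $\theta_0$, the solutions of (\ref{solve}) are equally likely. So $2\int\dd\phi/2\pi$ equals $\int\dd\mu(\theta_0)$ followed by the average of step 2.
\end{proof}

\begin{lemma}\label{step}
Every call of {\tt TIME} preserves the law (\ref{inv}).
\end{lemma}
\begin{proof}
The choice made by the rule depends on the history alone. It multiplies the joint law and $R$ by the same factor.

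For step (a), take the tensor product of (\ref{inter}) with the projectors of all other partons, multiply by $R/\sigma$, and take the trace. The right side is the mean of $g$ when the routine is applied to the law (\ref{inv}). The left side is the integral of $g$ against (\ref{inv}) with $R$ replaced by $\hat VR\hat V^\dagger\dd\phi/2\pi$. Since $g$ is arbitrary, the two laws agree. Nothing was assumed about $R$, so the parent may be entangled with all other partons.

For step (b), $\Tr[\Pi_\gamma\Pi_\theta]\,\dd\mu=\frac2\pi\cos^2(\theta-\gamma)\,\dd\theta$. For step (c), the rotation maps $\Pi_\theta$ to $\Pi_{\theta+s\chi}$ and preserves $\mu$. For step (d), equation (\ref{complete}) and the change of variable used in Lemma \ref{key} give
\[
\int\frac{\dd\phi}{2\pi}\,g(\phi)\,(1-\kappa+2\kappa\,\Pi_{s\phi+\delta})
=\int\dd\mu(\theta)\,\Pi_\theta\,\E[g|\theta],
\]
and we conclude as for (a).
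\end{proof}

\paragraph{\tt SUBROUTINE HARD}\hfill\break
{\bf Purpose:} to select the hard event and the first labels.\hfill\break
{\bf Method:} Draw $\Phi$ from (\ref{sigma}). Draw $m$ uniform labels and put $\psi=\M^\dagger\ket{\theta_1\cdots\theta_m}$. For the current incoming flavours and momentum fractions define
\begin{equation}
H(t)=\psi^\dagger\left[F^{(1)}_{a_1}(x_1,t)\otimes F^{(2)}_{a_2}(x_2,t)\right]\psi .
\end{equation}
Accept the labels with probability $H(T)/(\dd\sigma/\dd\Phi)$, and redraw them at fixed $\Phi$ until they are accepted.\hfill\break
{\bf Remarks:} The acceptance probability is a diagonal element of a normalised density matrix, so it is at most one. By (\ref{complete}) its mean is $2^{-m}$. The output has the law $\sigma^{-1}H(T)\,\dd\Phi\prod\dd\mu(\theta_j)$.

\paragraph{\tt SUBROUTINE SPACE}\hfill\break
{\bf Purpose:} to evolve both incoming partons from $T$ down to $t_0$.\hfill\break
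{\bf Method:} Let the parton on side 1 be $(b,x)$. A branching is specified by a channel $a\to bc$, by $z\in[x,z_M]$ and $\phi$, and by the label $\theta$ of the emitted parton $c$. Define the $2\times2$ matrix $K=\bra\theta_cV(z,\phi)$. The branching makes the replacements
\[
(b,x)\to(a,x/z),\qquad\psi\to(K^\dagger\otimes1)\psi .
\]
If $H'$ is the value of $H$ after these replacements, its rate per unit decrease of $t$ is
\begin{equation}\label{rate}
\bar\alpha\,\frac{\dd z}{z}\,\frac{\dd\phi}{2\pi}\,\dd\mu(\theta)\,\frac{H'(t)}{H(t)} .
\end{equation}
Side 2 is treated in the same way, and the two sides compete.\hfill\break
{\bf Remarks:} The rate does not depend on the normalisation of $\psi$. It does not depend on the timelike shower either. Calls of {\tt SPACE} and {\tt TIME} may therefore be interleaved, provided the rule uses only what has already been generated.

\begin{proof}[Proof of Theorem \ref{exact}]
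By (\ref{complete}), $\int\dd\mu\,KFK^\dagger=\Tr_c[VFV^\dagger]$. Equation (\ref{evol}) then shows that the total rate on both sides is
\[
\partial_t\ln H+\Gamma_{a_1}+\Gamma_{a_2}.
\]
The probability of no branching from $t$ down to $t'$ is consequently
\begin{equation}\label{sud}
\frac{H(t')}{H(t)}\exp\Big(-\int_{t'}^t(\Gamma_{a_1}+\Gamma_{a_2})\,\dd t''\Big).
\end{equation}
It vanishes when $H(t')$ does, so a state with $H=0$ is almost surely never reached.

Multiply the output law of {\tt HARD} by the factors (\ref{sud}) and (\ref{rate}) along a history. Each intermediate value of $H$ occurs once in a numerator and once in a denominator. What remains is
\[
\sigma^{-1}\,\dd\Phi\;\omega_1\omega_2\;H_{\rm end}(t_0)\prod_j\dd\mu(\theta_j),
\]
where $j$ runs over all timelike partons. The final vector is
\[
\psi_{\rm end}=(W_1\otimes W_2)^\dagger\M^\dagger\ket{\theta_1\cdots\theta_n}.
\]
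By (\ref{R0}), this is the law (\ref{inv}) with $R=R_0$. Lemma \ref{step} extends it to all timelike steps. Integrating over the labels with (\ref{complete}) gives $\Tr R/\sigma$.

It remains to bound the spacelike trial rate. The states $\ket\theta$ are the real unit vectors in the basis $\ket0,\ket{\pi/2}$. By (\ref{pull}), the matrix elements of $K$ between any two of them are real and have modulus at most $\max|w|/\sqrt2\le\sqrt P$. A real matrix attains its norm on real vectors, so $\|K\|^2\le P$.

The matrix inequalities $\frac12(1-p)f\le F\le\frac12(1+p)f$ hold at $t_0$. They hold at all scales, because the multiple $f/2$ of the unit matrix also solves (\ref{evol}) and the evolution preserves positivity. Therefore
\[
KF_aK^\dagger\le\frac{1+p}{1-p}\,P\,\frac{f_a(x/z,t)}{f_b(x,t)}\,F_b,
\qquad
\frac{H'}{H}\le\frac{1+p}{1-p}\,P\,\frac{f_a(x/z,t)}{f_b(x,t)} .
\]
Use this bound in the veto algorithm, with uniform $\phi$ and $\theta$. The total mass of $\mu$ is $2$, which gives the stated factor.
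\end{proof}

Only (\ref{evol}) and $F\ge0$ were used. The proof therefore covers gluon transversity in a spin-one beam as well.

\paragraph{\tt SUBROUTINE LOCAL}\hfill\break
{\bf Purpose:} to replace $\psi$ by one angle on each side, under the hypothesis of Theorem \ref{local}.\hfill\break
{\bf Method:} Draw $\Phi$, the incoming labels $\vartheta_1,\vartheta_2$ and the outgoing labels with weight
\[
\hat f^{(1)}(\vartheta_1)\,\hat f^{(2)}(\vartheta_2)\,
\big|\bra{\theta_1\cdots\theta_m}\M\ket{\vartheta_1\vartheta_2}\big|^2\,
\dd\Phi\,\frac{\dd\vartheta_1}{\pi}\frac{\dd\vartheta_2}{\pi}\prod_j\dd\mu(\theta_j).
\]
For a backward branching $a\to bc$, now write $\theta_0,\theta_1,\theta_2$ for the labels of $a,b,c$, and define
\[
\tilde w(\beta_0,\beta_2)=\sum_{h_0,h_2}A_{h_0,\,h_0h_2}\,e^{i(h_0\beta_0-h_2\beta_2)} .
\]
Given $\theta_1$, draw $(\beta_0,\beta_2)$ with density $|\tilde w|^2/(\pi^2P)$. Choose $\phi$ uniformly among the solutions of $s_b\phi=\theta_1-\arg\tilde w$ modulo $\pi$. Put $\theta_0=\beta_0+s_a\phi$ and $\theta_2=\beta_2+s_c\phi$. Call the resulting law $\nu(\dd\phi\,\dd\theta_0\,\dd\theta_2|\theta_1)$. The branching rate is
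\begin{equation}\label{lrate}
\bar\alpha\,\frac{\dd z}{z}\,P\;\frac{\hat f_a(x/z,\theta_0,t)}{\hat f_b(x,\theta_1,t)}\;
\nu(\dd\phi\,\dd\theta_0\,\dd\theta_2|\theta_1).
\end{equation}
{\bf Remarks:} As for $w$, the function $|\tilde w|^2$ has mean $P$ and is at most $2P$. For unpolarised beams $\hat f=f$, and the Sudakov factors are those of a shower without spin.

\begin{proof}[Proof of Theorem \ref{local}]
The calculation leading to (\ref{pull}), with the roles of $a$ and $b$ exchanged, gives
\begin{equation}\label{push}
\bra{\theta_2}_cV\ket{\theta_0}=\frac{|\tilde w|}{\sqrt2}\,\ket{\theta_1},
\qquad\theta_1=s_b\phi+\arg\tilde w .
\end{equation}
The change of variables in Lemma \ref{key} gives
\begin{equation}\label{balance}
\frac{\dd\theta_0}{\pi}\,\frac{\dd\phi}{2\pi}\,\dd\mu(\theta_2)\,\frac{|\tilde w|^2}{2}
=P\,\frac{\dd\theta_1}{\pi}\,\nu(\dd\phi\,\dd\theta_0\,\dd\theta_2|\theta_1).
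\end{equation}
We claim that (\ref{fhat}) solves
\begin{equation}\label{levol}
\partial_t\hat f_b(x,\theta_1,t)=-\Gamma_b\hat f_b(x,\theta_1,t)
+\sum_{a,c}\int_x^{z_M}\frac{\dd z}{z}\,\bar\alpha\,P\;\E_\nu\big[\hat f_a(x/z,\theta_0,t)\big].
\end{equation}
The part independent of $\theta$ obeys the unpolarised equation. The cosine term is present only for quark parents, and there are two channels to check.

For $q\to gq$, the two solutions for $\phi$ differ by $\pi$. The corresponding values of $\theta_0$ differ by $\pi/2$, so the cosine averages to zero.

For $q\to qg$ we have $\theta_0=\theta_1+\beta_0-\arg\tilde w$ and $\tilde w=e^{i\beta_0}(A_{++}e^{-i\beta_2}+A_{+-}e^{i\beta_2})$. Hence
\[
P\,\E_\nu\,e^{2i(\theta_0-\theta_1)}
=\int_0^\pi\frac{\dd\beta_2}{\pi}\left(A_{++}e^{i\beta_2}+A_{+-}e^{-i\beta_2}\right)^2
=2A_{++}A_{+-}=\delta P .
\]
This is the transversity kernel, which proves the claim.

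The kernel of (\ref{levol}) is non-negative and $\hat f\ge0$ at $t_0$, so $\hat f\ge0$ at all scales. By (\ref{levol}), the no-branching probability on each side has the form (\ref{sud}), with $\hat f$ in place of $H$ and that side's $\Gamma$ alone. The factors $\hat f$ cancel along each chain, leaving their values at $t_0$.

Now apply (\ref{balance}) at each branching. It replaces the backward measure by the forward one and produces a factor $|\tilde w|^2/2$. By (\ref{push}), these factors combine with the hard weight into
\[
\big|\bra{\theta_1\cdots\theta_n}\M(W_1\otimes W_2)\ket{\vartheta^0_1\vartheta^0_2}\big|^2 ,
\]
where $\vartheta^0_i$ are the labels of the initiators. Finally, $\int_0^\pi\frac{\dd\vartheta}{\pi}\,\hat f(\vartheta)\,\Pi_\vartheta=F$ when $S_L=0$. Integration over $\vartheta^0_1$ and $\vartheta^0_2$ therefore gives (\ref{inv}) with $R=R_0$, and Lemma \ref{step} applies.
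\end{proof}

\section{Examples\label{example}}
The examples are worked out by hand. For a branching gluon, step 2 of {\tt TIME} gives $\phi=\theta_0-\arg w$ modulo $\pi$. The law of $\arg w$ is symmetric, and its second harmonic is the mean of $w^2/P$:
\begin{equation}\label{B}
B(z)=\E\,e^{2i\arg w}=\frac{2A_{+-}A_{-+}}{P}=
\begin{cases}
-2z\bar z/(z^2+\bar z^2),&g\to q\bar q,\\
z^2\bar z^2/(1-z\bar z)^2,&g\to gg.
\end{cases}
\end{equation}

\subsection{First example -- an entangled pair}
A scalar decays into gluons in the state $(\ket{++}+\ket{--})/\sqrt2$, with each azimuth measured about the gluon's own direction. The labels have density proportional to $1+\cos2(\theta_1+\theta_2)$. The gluons now branch independently. Convolution with the two laws of $\arg w$ gives the azimuthal distribution
\begin{equation}\label{G}
G=1+B(z_1)B(z_2)\cos2(\phi_1+\phi_2),
\end{equation}
in agreement with \cite[Table 2]{panscales}. If the labels were physical polarisation states, with the usual response $1+B\cos2(\phi-\theta)$, the coefficient of this cosine could be at most half as large.

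\begin{proof}[Proof of Theorem \ref{finite}]
We use the link between non-negative factorisations and polyhedra found by Yannakakis \cite{yann}. Keep the events in which both first branchings are $g\to q\bar q$, with $z_i$ in a small interval around $\frac12$. Write $r_i=(z_i,\phi_i)$.

If the first gluon has $n$ labels, the law of $(r_1,r_2)$ is a sum of $n$ product measures, one for each label. Each non-zero product is dominated by the exact law, so both of its factors have densities. After dividing by the positive spin-averaged densities we obtain
\[
G(r_1,r_2)=\sum_{k=1}^nu_k(r_1)\,v_k(r_2)\quad\mbox{almost everywhere},\qquad u_k,v_k\ge0 .
\]
By (\ref{G}), $G=\xi(r_1)\cdot\eta(r_2)$ with
\[
\xi=(1,B\cos2\phi_1,B\sin2\phi_1),\qquad
\eta=(1,B\cos2\phi_2,-B\sin2\phi_2).
\]
The pairs $(y,c)\in\mathbb R^3\times\mathbb R^n$ for which $y\cdot\eta=\sum_kc_kv_k$ almost everywhere form a linear subspace. Intersect it with $c\ge0$ and project onto $y$. The result is a polyhedral cone $C$, and in particular it is closed.

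If $y\in C$, then $y\cdot\eta\ge0$ almost everywhere, and hence everywhere by continuity. Since $B(\frac12)=-1$, this gives $y_0\ge(y_1^2+y_2^2)^{1/2}$. So $C$ lies in the circular cone.

Conversely, Fubini's theorem gives $\xi(r_1)\in C$ for almost all $r_1$. As $C$ is closed, this holds for all $r_1$. Taking $z_1=\frac12$ shows that $C$ contains every boundary ray of the circular cone. Thus $C$ is the circular cone. That cone has infinitely many extreme rays and is not polyhedral, a contradiction.
\end{proof}

\subsection{Second example -- a transversely polarised quark}
A quark radiates a gluon at azimuth $\phi$ and keeps the momentum fraction $z$. Let the gluon's label be $\phi+\beta$. From Table \ref{amps},
\[
K=\frac{N}{\sqrt2}\begin{pmatrix}u&0\\0&u^*\end{pmatrix},
\qquad u=e^{i\beta}+ze^{-i\beta}.
\]
The emission has weight proportional to $|u|^2$ and turns the quark's transverse spin about its direction by $-2\arg u$.

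Let the gluon branch with fraction $z'$ at azimuth $\phi+\Delta$. By (\ref{B}), averaging over its label replaces $e^{\pm2i\beta}$ by $Be^{\pm2i\Delta}$, where $B=B(z')$. Applied to $|u|^2$, this gives the known distribution $1+z^2+2zB\cos2\Delta$. Applied to $u^2$, it shows that the off-diagonal element of the quark's normalised density matrix is multiplied by
\begin{equation}
D=\frac{2z+B\,(e^{2i\Delta}+z^2e^{-2i\Delta})}{1+z^2+2zB\cos2\Delta}.
\end{equation}
The average of $D$ over that distribution is $2z/(1+z^2)$, the depolarisation given by transversity evolution.

For a symmetric quark pair, $B=-1$, and at $\Delta=\pi/4$ one finds $|D|=1$. At $z=\frac12$ the value is $D=(4-3i)/5$. In such events the quark loses no polarisation, and its spin is turned by about $37^\circ$. A shower which treats spin only through azimuthally averaged kernels misses this effect. By Theorem \ref{exact}, the labels reproduce it, together with its analogues for any number of branchings.

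\end{document}
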